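\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etaKL}{\eta_{\mathrm{KL}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{The Strong Data Processing Curve is Achieved by Ternary Inputs, but the Quantum Constant Needs Full Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ordentlich and Polyanskiy proved that binary inputs determine the best linear bound on the output divergence of a channel in terms of the input divergence. We determine how many inputs are needed for the best nonlinear bound, and for quantum channels. For arbitrary alphabets and any two $f$-divergences, the entire curve is achieved by ternary inputs. Binary inputs lose at most a factor of $4$ in general and $2$ for relative entropy, and both factors are optimal. For quantum channels, mixtures of two pure states achieve the constant of a monotone metric if and only if its operator mean is a convex combination of the arithmetic and harmonic means. For every other metric, and for quantum relative entropy, the worst-case relative loss from using rank $k$ in dimension $d$ is of exact order $1-k/d$, for all $2\le k\le d$.
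\end{abstract}

Fix a channel $K=P_{Y|X}$ between arbitrary measurable spaces, and write $KP$ for the law of $Y$ when $X\sim P$. For convex $f,g:(0,\infty)\to\mathbb{R}$ vanishing at $1$, the strong data processing curve is
\begin{equation}\label{eq:curve}
F(t)=\sup\{D_g(KP\|KQ):\ D_f(P\|Q)\le t\},\qquad 0<t<\infty.
\end{equation}
Let $F_k$ be the same supremum over pairs supported on $k$ common points. When $f=g$, the number $\sup_t F(t)/t$ is the strong data processing inequality (SDPI) constant~\cite{AG}. See~\cite{PW} for a survey, and~\cite{NGH} for recent work on nonlinear curves.

Ordentlich and Polyanskiy~\cite{OP} proved, for countable input alphabets, that the SDPI constant is achieved by binary inputs, as conjectured in~\cite{CKZ}. They also observed that $F$ and $F_2$ have the same concave envelope. The reduction has since been extended to the constants of R\'enyi divergences~\cite{VEG} and of their symmetrizations~\cite{Yadav}. For quantum channels, two pure states suffice for the trace distance~\cite{Ruskai} and the hockey-stick divergences~\cite{HRF}. We treat the curve itself first, and then quantum relative entropy and all monotone metrics.

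\begin{theorem}\label{thm:curve}
For every channel and all $f,g$ we have $F=F_3\le 4F_2$. If both divergences are the relative entropy $D$, then
\begin{equation}\label{eq:kl}
F(T)\le \Big(1+\frac Tt\Big)F_2(t)\qquad\text{for all }T,t>0,
\end{equation}
and in particular $F\le 2F_2$.
\end{theorem}

\begin{proof}
We first reduce to finite alphabets. Since $D_g$ is the supremum of its values on finite partitions~\cite{LV}, we may take the output alphabet finite. Given $P,Q$ with $D_f(P\|Q)<\infty$, let $p,q$ be their densities with respect to $P+Q$. Put $\hat f(p,q)=qf(p/q)$, extended to the boundary as usual. Richter's theorem~\cite{Richter} says that the integrals of finitely many integrable functions against a finite positive measure are reproduced by a finitely supported positive measure. Apply it to $p$, $q$, $\hat f(p,q)$ and all $pK(y|\cdot)$, $qK(y|\cdot)$. This gives a finitely supported pair with the same outputs and no larger input divergence.

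As in~\cite{OP}, we now reweight the letters while keeping their likelihood ratios. Consider the pairs $(wP,wQ)$, where $w\ge0$ is a function on the support of $P+Q$ and
\begin{equation}\label{eq:polytope}
\sum_x w(x)P(x)=\sum_x w(x)Q(x)=1.
\end{equation}
On this polytope the input divergence is linear in $w$ and the output divergence is convex. Add the constraint $D_f(wP\|wQ)=D_f(P\|Q)$. The output divergence is maximized at a vertex, which has at most three nonzero coordinates. Hence $F=F_3$.

For the factor $4$, take a ternary pair and label its letters $-,0,+$ in nondecreasing order of $P/Q$. We use the representation~\cite{LV}
\[
D_g=\int_{(0,\infty)}E_\gamma\;g''(d\gamma),\qquad
E_\gamma(P\|Q)=\sum_x(P(x)-\gamma Q(x))_+-(1-\gamma)_+\ge0.
\]
There are four binary pairs $(P_j,Q_j)$ obtained by moving all the mass of one letter, under both $P$ and $Q$, to an adjacent letter. None has a larger $D_f$ than $(P,Q)$. For each $\gamma$, the vector $P-\gamma Q$ has two adjacent entries that are both nonnegative or both nonpositive. It is therefore a convex combination of the two vectors $P_j-\gamma Q_j$ that merge these entries. By convexity and nonnegativity,
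\[
E_\gamma(KP\|KQ)\le\sum_{j=1}^4E_\gamma(KP_j\|KQ_j).
\]
Integrating gives $F_3\le4F_2$.

For~\eqref{eq:kl}, put $\lambda=F_2(t)/t$ and $L=D(KP\|KQ)-\lambda D(P\|Q)$. It suffices to show that $L\le F_2(t)$ whenever $D(P\|Q)<\infty$. Since $L$ is convex on the polytope~\eqref{eq:polytope}, we may assume that $P=\mathrm{Ber}(a)$ and $Q=\mathrm{Ber}(b)$ on two letters, with $0<b<a\le1$. Then
\[
L=L(a,b)=\phi(a)-\phi(b)-\phi'(b)(a-b),
\]
where $\phi(x)=\lambda H(X)-H(Y)$ for $X\sim\mathrm{Ber}(x)$.

Suppose that $L(a,b)>F_2(t)$, and replace $b$ by the largest maximizer of the continuous function $L(a,\cdot)$ on $[b,a]$. The input divergence at $(a,b)$ must exceed $t$. It therefore equals $t$ at $(c,b)$ for some $c\in(b,a)$, and so $L(c,b)\le F_2(t)-\lambda t=0$. On the other hand, $L(b,b)=0$ and
\[
\frac{d}{dx}\,\frac{L(x,b)}{a-x}=\frac{L(a,b)-L(a,x)}{(a-x)^2}>0,\qquad b<x<a.
\]
Thus $L(c,b)>0$, a contradiction.
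\end{proof}

Letting $t\to0$ in~\eqref{eq:kl} recovers the main theorem of~\cite{OP}, now on arbitrary alphabets. For the curve, the third letter cannot be dropped.

\begin{theorem}\label{thm:sharp}
The factors $4$ and $2$ in Theorem~\ref{thm:curve} are optimal.
\end{theorem}

\begin{proof}
We begin with relative entropy, in nats. Fix a small $\beta>0$ and put
\[
W_0=\mathrm{Ber}(a),\quad W_1=\mathrm{Ber}(1/2),\quad W=(1-\beta)W_0+\beta W_1,\quad M=D(W_1\|W_0).
\]
As $a\to0$ we have $M\to\infty$. For small $a$, both $D(W\|W_i)$ and $D(W_i\|W)$ are at most $\beta M$: for $i=0$ by convexity, and for $i=1$ because they stay bounded. Let the inputs $0,1,2$ have output laws $W_0$, $W_1$ and $(1-\theta)W+\theta\delta_*$, where $*$ is a new symbol. Take $t=M/\theta$.

A pair on $\{0,1\}$ has output divergence at most $M$. On $\{i,2\}$ the channel is a mixture, with weights $\theta$ and $1-\theta$, of the channels with rows $(W_i,\delta_*)$ and $(W_i,W)$. There the output divergence is at most $\theta t+\beta M$. Hence $F_2(t)\le(1+\beta)M$.

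Now let $P=(0,1-\beta,\beta)$ and $Q=(1-u-v,u,v)$, with $u=e^{-\sqrt t}$ and $v=e^{-(t-\sqrt t)/\beta}$. Then $D(P\|Q)\le t$. As $\theta\to0$, the symbol $*$ contributes $\theta\beta\log(\beta/v)\to M$ to the output divergence. The contribution of the other symbols tends to
\[
D\big((1-\beta)W_1+\beta W\,\big\|\,W_0\big)\ge\frac{1-\beta}2\log\frac1a-\log2\ge(1-\beta)M-\log2.
\]
Letting $\theta$, then $a$, then $\beta$ tend to zero gives $F(t)/F_2(t)\to2$.

For the factor $4$, let $D_f$ be total variation and let $t$ be small. Put $e_\gamma(p,q)=(p-\gamma q)_++(q-\gamma p)_+$ and define $g$ by
\[
\hat g=4t^{-3}\,e_{1+t^2-t^3}+2t^{-5}\,e_{3/2}.
\]
The channel has inputs $(+,-,0)$ and five outputs. Its first two columns are
\[
\tfrac14(1+t,\,1,\,1+t^2),\qquad t^5(1+1/t,\,2,\,1).
\]
The next two are their images under the exchange of $+$ and $-$. The last makes the rows sum to one, so it equals $(\frac12-\frac t4,\frac12-\frac t4,\frac12-\frac{t^2}2)+O(t^4)$.

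By convexity and the symmetry of $\hat g$, the value $F_2(t)$ is attained at one of the six pairs $((1-t)\delta_i+t\delta_j,\delta_i)$, which we denote by $i\to j$. Substitution shows that the first column contributes $1+O(t)$ for $-\to+$ and $O(t)$ for the other five pairs. The same holds for the second, third and fourth columns, with the distinguished pairs $0\to+$, $+\to-$ and $0\to-$ respectively. In the fifth column the likelihood ratio and its inverse are at most $1+t^2/2+O(t^3)$, so it contributes nothing. Hence $F_2(t)=1+O(t)$.

The pair $P=(t,0,1-t)$, $Q=(0,t,1-t)$ has total variation $t$. Its output probabilities in the first two columns are $\frac14(1+2t^2-t^3,\,1+t^2-t^3)$ and $t^5(2,\,1+t)$. Each contributes $1+O(t)$, and so do the two mirror columns. Thus $F(t)\ge4-O(t)$.
\end{proof}

We turn to quantum channels $\Phi$, that is, completely positive trace-preserving maps between matrix algebras. Classically the SDPI constants of $D$ and $\chi^2$ coincide~\cite{AG}. The quantum versions of $\chi^2$ are the monotone metrics. By~\cite{Petz,KA}, they are indexed by the symmetric operator means
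\begin{equation}\label{eq:mean}
m(x,y)=\int_{[0,1]}m_s(x,y)\,\nu(ds),\qquad m_s(x,y)=\frac{xy}{sx+(1-s)y},
\end{equation}
where $\nu$ is a probability measure invariant under $s\mapsto1-s$. Each $m_s$ is extended continuously to $x,y\ge0$. In an eigenbasis of $\sigma\ge0$, with eigenvalues $\lambda_i$, define for Hermitian matrices
\[
\langle G,A\rangle_\sigma=\sum_{i,j}m(\lambda_i,\lambda_j)\overline{G_{ij}}A_{ij},\qquad
\chi^2_\sigma(X)=\sum_{i,j}\frac{|X_{ij}|^2}{m(\lambda_i,\lambda_j)}
=\sup_A\{2\tr AX-\langle A,A\rangle_\sigma\},
\]
with $0/0=0$. The function $\chi^2_\sigma(X)$ is jointly convex and lower semicontinuous, and it does not increase under channels~\cite{Petz,LR}. Also $\chi^2_{a\sigma}(bX)=(b^2/a)\chi^2_\sigma(X)$. Its SDPI constant~\cite{LR,HR} is
\begin{equation}\label{eq:eta}
\eta_m(\Phi)=\sup\frac{\chi^2_{\Phi(\sigma)}(\Phi(X))}{\chi^2_\sigma(X)},
\end{equation}
taken over states $\sigma$ and traceless Hermitian $X$ with $0<\chi^2_\sigma(X)<\infty$. Write $\eta_m^{(k)}$ for the supremum restricted to $\rank\sigma\le k$. This restriction allows every subchannel on a $k$-dimensional subspace, and every encoding of $k$ letters into pure states.

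Define $\etaKL$ and $\etaKL^{(k)}$ in the same way from $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$. For the logarithmic mean $m(x,y)=(x-y)/(\log x-\log y)$ we have
\begin{equation}\label{eq:bkm}
\etaKL^{(k)}=\eta_m^{(k)}\qquad\text{for every }k\ge2.
\end{equation}
The unrestricted equality is in~\cite{HR}, and the usual argument respects rank. Indeed, if $D(\rho\|\sigma)<\infty$ and $X=\rho-\sigma$, then $D(\rho\|\sigma)=\int_0^1(1-t)\chi^2_{\sigma+tX}(X)\,dt$, and each $\sigma+tX$ is supported in the support of $\sigma$. Conversely, $\chi^2_\sigma(X)<\infty$ forces $X$ to be supported there, and then $D(\sigma+tX\|\sigma)=\frac{t^2}2\chi^2_\sigma(X)+o(t^2)$. Both identities also hold at the output.

\begin{theorem}\label{thm:positive}
Let $\Phi$ have input dimension $d\ge2$. If
\begin{equation}\label{eq:segment}
m(x,y)=\theta\,\frac{x+y}2+(1-\theta)\,\frac{2xy}{x+y}\qquad\text{for some }\theta\in[0,1],
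\end{equation}
then $\eta_m^{(2)}(\Phi)=\eta_m(\Phi)$. For every $m$ and $2\le k\le d$,
\[
\eta_m^{(k)}(\Phi)\ge\frac{k-1}{d-1}\,\eta_m(\Phi).
\]
\end{theorem}

\begin{proof}
We may take $\sigma>0$ in~\eqref{eq:eta}. Indeed, adding $\eps I$ to $\sigma$ does not increase the denominator, and the numerator is lower semicontinuous.

Assume~\eqref{eq:segment}. We split $(\sigma,X)$ into pure pieces, using Matsumoto's decomposition~\cite{Mats} for the harmonic part. Define Hermitian $S$ and $V$ by
\[
S_{ij}=\frac{X_{ij}}{m(\lambda_i,\lambda_j)},\qquad V_{ij}=\frac{2\sqrt{\lambda_i\lambda_j}}{\lambda_i+\lambda_j}S_{ij}.
\]
Then $X=\frac\theta2(\sigma S+S\sigma)+(1-\theta)\sigma^{1/2}V\sigma^{1/2}$ and $\chi^2_\sigma(X)=\theta\tr\sigma S^2+(1-\theta)\tr\sigma V^2$. Diagonalize $V=\sum_jv_je_je_j^*$ and put
\begin{gather*}
\sigma_j=\sigma^{1/2}e_je_j^*\sigma^{1/2},\qquad
X_j=\tfrac\theta2(\sigma_jS+S\sigma_j)+(1-\theta)v_j\sigma_j,\\
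c_j=\theta\tr\sigma_jS^2+(1-\theta)v_j^2\tr\sigma_j.
\end{gather*}
These sum to $\sigma$, $X$ and $\chi^2_\sigma(X)$. Writing $\langle\cdot\rangle$ for expectation in the pure state $\sigma_j/\tr\sigma_j$, we have
\[
\chi^2_{\sigma_j}(X_j)=\Big[\big(\theta\langle S\rangle+(1-\theta)v_j\big)^2+\theta\big(\langle S^2\rangle-\langle S\rangle^2\big)\Big]\tr\sigma_j\le c_j.
\]
For $w\ge0$, the sums $\sigma_w=\sum w_j\sigma_j$ and $X_w=\sum w_jX_j$ therefore satisfy $\chi^2_{\sigma_w}(X_w)\le\sum w_jc_j$. Suppose that the ratio at $(\sigma,X)$ exceeds $\lambda\ge0$. The convex function
\[
w\mapsto\chi^2_{\Phi(\sigma_w)}(\Phi(X_w))-\lambda\sum_jw_jc_j
\]
is then positive at $w=(1,\dots,1)$, and hence at a vertex of the polytope $\{w\ge0:\tr\sigma_w=1,\ \tr X_w=0\}$. At that vertex $\rank\sigma_w\le2$ and the ratio exceeds $\lambda$.

For the second claim, diagonalize $\sigma$ and let $J$ be a uniformly random set of $k$ indices. Let $\sigma_J$ be the restriction of $\sigma$ to $J$. Let $X_J$ be supported on $J\times J$, with the off-diagonal entries of $X$ and with diagonal entries $\lambda_i\sum_{j\in J}\lambda_j(r_i-r_j)$, where $r_i=X_{ii}/\lambda_i$. Then $\tr X_J=0$ and
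\[
\chi^2_{\sigma_J}(X_J)=\sum_{i,j\in J,\ i\ne j}\Big[\frac{|X_{ij}|^2}{m(\lambda_i,\lambda_j)}+\frac{\tr\sigma_J}2\lambda_i\lambda_j(r_i-r_j)^2\Big].
\]
Put $\pi_1=k/d$ and $\pi_2=k(k-1)/(d(d-1))$. We have $\mathbb{E}\sigma_J=\pi_1\sigma$ and $\mathbb{E}X_J=\pi_2X$. Since $\tr\sigma_J\le1$, also $\mathbb{E}\chi^2_{\sigma_J}(X_J)\le\pi_2\chi^2_\sigma(X)$. By convexity,
\[
\frac{\pi_2^2}{\pi_1}\chi^2_{\Phi(\sigma)}(\Phi(X))\le\mathbb{E}\chi^2_{\Phi(\sigma_J)}(\Phi(X_J))\le\eta_m^{(k)}(\Phi)\,\pi_2\,\chi^2_\sigma(X),
\]
which is the claim.
\end{proof}

If $\sigma$ and $X$ are diagonal, the pieces $\sigma_j$ can be taken to be single letters, and the first part reduces to~\cite{OP}. The endpoints of~\eqref{eq:segment} give the smallest and the largest monotone metrics. We will show that no mean outside~\eqref{eq:segment} allows even one input dimension to be discarded.

The tool is a tangent plane to $\sigma\mapsto\langle A,A\rangle_\sigma$, with a bound on the remainder. It comes from completing the square in the variational formula for parallel sums~\cite{AT}. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. Given $A=A^*$ and $\Sigma=\mathrm{diag}(\Sigma_i)\ge I$, put
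\begin{gather*}
\mu_s(r)=\frac{\sqrt r}{sr+1-s},\qquad (V_s)_{ij}=\mu_s(\Sigma_i/\Sigma_j)A_{ij},\\
Y_s=\Sigma^{-1/2}V_s\Sigma^{1/2},\qquad Z_s=\Sigma^{1/2}V_s\Sigma^{-1/2},\qquad
B=\int\big[(1-s)Y_sY_s^*+sZ_s^*Z_s\big]\,\nu(ds).
\end{gather*}
Note that $(1-s)Y_s+sZ_s=A$, $V_s^*=V_{1-s}$ and $Y_s^*=Z_{1-s}$.

\begin{lemma}\label{lem:tangent}
For a state $\sigma$, let $\xi=(\Sigma^{-1/2}\sigma\Sigma^{-1/2})^{1/2}$ and $\Delta=\tr\sigma B-\langle A,A\rangle_\sigma$. Then
\begin{equation}\label{eq:deficit}
\Delta\ge\int s(1-s)\,\|[\xi,V_s]\|_2^2\,\nu(ds),
\end{equation}
and $\Delta=0$ if $\xi$ commutes with every $V_s$. For Hermitian $G$, the matrix $G'=\int[(1-s)Y_sG+sGZ_s]\,\nu(ds)$ is Hermitian and
\begin{equation}\label{eq:linear}
\big|\langle G,A\rangle_\sigma-\tr\sigma G'\big|\le\|G\|\sqrt{2\Delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s<1$, let $x,y\ge0$ be not both zero, and let $a=(1-s)u+sv$ with $u,v\in\CC$. Then
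\begin{align}
(1-s)x|u|^2+sy|v|^2-m_s(x,y)|a|^2&=\frac{s(1-s)|xu-yv|^2}{sx+(1-s)y},\label{eq:id1}\\
(1-s)xu+syv-m_s(x,y)a&=\frac{s(1-s)(x-y)(xu-yv)}{sx+(1-s)y}.\label{eq:id2}
\end{align}
The left sides vanish if $s\in\{0,1\}$ or $x=y=0$. Apply these identities in an eigenbasis of $\sigma$, with $x=\lambda_i$, $y=\lambda_j$, $u=(Y_s)_{ij}$ and $v=(Z_s)_{ij}$. Then $xu-yv$ is the $(i,j)$ entry of
\[
R_s=\sigma Y_s-Z_s\sigma=\Sigma^{1/2}[\xi^2,V_s]\Sigma^{1/2},
\]
and~\eqref{eq:id1} gives
\[
\Delta=\int_{(0,1)}s(1-s)\,q_s\,\nu(ds),\qquad q_s=\sum_{i,j}\frac{|(R_s)_{ij}|^2}{s\lambda_i+(1-s)\lambda_j}.
\]
In particular, $\Delta=0$ in the commuting case. For any matrix $W$, put $\tilde W=\Sigma^{-1/2}W\Sigma^{-1/2}$. By Cauchy--Schwarz and $\Sigma\ge I$,
\[
|\tr W^*[\xi^2,V_s]|^2=|\tr\tilde W^*R_s|^2
\le q_s\tr\sigma(\tilde W\tilde W^*+\tilde W^*\tilde W)\le q_s\tr\xi^2(WW^*+W^*W).
\]
Optimizing over $W$ in an eigenbasis of $\xi$, with eigenvalues $\xi_i$, gives
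\[
q_s\ge\sum_{i,j}\frac{(\xi_i^2-\xi_j^2)^2}{\xi_i^2+\xi_j^2}|(V_s)_{ij}|^2\ge\|[\xi,V_s]\|_2^2.
\]
This proves~\eqref{eq:deficit}.

The matrix $G'$ is Hermitian by the symmetry of $\nu$. Multiply~\eqref{eq:id2} by $\overline{G_{ij}}$ and sum over $i,j$. Since $s(1-s)(x-y)^2/(sx+(1-s)y)\le x+y$, Cauchy--Schwarz bounds the modulus of the sum by $(s(1-s)q_s)^{1/2}(2\tr\sigma G^2)^{1/2}$. Integrating in $s$ gives~\eqref{eq:linear}.
\end{proof}

\begin{theorem}\label{thm:negative}
Suppose that $m$ is not of the form~\eqref{eq:segment}. There is $c_m>0$ such that for every $d\ge3$ some three-outcome measurement $\Phi$ on $\CC^d$ satisfies
\[
\eta_m(\Phi)=\frac18,\qquad \eta_m^{(k)}(\Phi)\le\frac18-c_m\Big(1-\frac kd\Big)\quad\text{for all }2\le k\le d.
\]
\end{theorem}

\begin{proof}
We choose $A$ and $\Sigma$ so that $\Delta$ and $\tr\sigma A$ are both small only near one full-rank state. We then build a measurement whose optimal inputs must make both small. Below, $C,c>0$ and the constants in $O(\cdot)$ depend only on $m$. Matrix error terms are in operator norm unless stated otherwise. The parameter $\eps>0$ is sufficiently small, depending only on $m$.

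\emph{Step 1: two matrices with a spectral gap.}
By Hastings' theorem on quantum expanders~\cite{Hastings}, in every sufficiently large dimension there are unitaries $U_1,U_2$ such that $x\mapsto\frac14\sum_i(U_ixU_i^*+U_i^*xU_i)$ has all its eigenvalues on traceless matrices at most $0.9$. Thus $\sum_i\|[x,U_i]\|_2^2\ge0.4\|x\|_2^2$ for traceless $x$. In the finitely many remaining dimensions take any irreducible pair. Passing to real and imaginary parts gives, in every dimension, Hermitian contractions $H_1,\dots,H_4$ with
\begin{equation}\label{eq:expander}
\min_{z\in\CC}\|x-zI\|_2\le C\max_j\|[x,H_j]\|_2\qquad\text{for all }x.
\end{equation}

Write $n=\lfloor d/2\rfloor=4n_0+n_1$ with $0\le n_1\le3$. Decompose $\calH=\CC^n$ as $\calH_1\oplus\dots\oplus\calH_\ell$, with four copies of $\CC^{n_0}$ (omitted if $n_0=0$) followed by $n_1$ copies of $\CC$. Thus $\ell\le7$. Let $H$ act as $H_1,\dots,H_4$ on the four copies of $\CC^{n_0}$ and as zero on the rest. Let $N$ vanish on $\calH_1$ and map $\calH_{j+1}$ into $\calH_j$ by the standard inclusion $N_j$. For Hermitian $x$ on $\calH$,
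\begin{equation}\label{eq:gap}
\Big\|x-\frac{\tr x}nI\Big\|_2\le Cu,\qquad u=\|[x,H]\|_2+\|[x,N]\|_2.
\end{equation}
To see this, note that $(N^*)^jN^j$ is the projection onto $\calH_{j+1}\oplus\dots\oplus\calH_\ell$. Its commutator with $x$ is $O(u)$ in Hilbert--Schmidt norm, and hence so are the off-diagonal blocks of $x$. The diagonal blocks satisfy $\|x_{j+1}-N_j^*x_jN_j\|_2\le u$. If $n_0\ge1$, they also satisfy $\|[x_j,H_j]\|_2\le u$ for $j\le4$, so by~\eqref{eq:expander} the block $x_1$ is within $O(u)$ of a scalar. If $n_0=0$, it is a scalar. In both cases every $x_j$ is within $O(u)$ of the same scalar, which gives~\eqref{eq:gap}.

\emph{Step 2: the choice of $A$ and $\Sigma$.}
Let $\omega$ equal $2^{\ell-j}I$ on $\calH_j$, and put $r=1+\eps$, $T_0=I+\eps^2H$ and $T=T_0+\eps^2N$. For odd $d$, on $\calH\oplus\calH\oplus\CC$ define
\[
\Sigma=\begin{pmatrix}r\omega&0&0\\0&\omega&0\\0&0&1\end{pmatrix},\qquad
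A=\begin{pmatrix}\gamma I&T&0\\T^*&\gamma I&0\\0&0&-1\end{pmatrix},\qquad\gamma=\eps^3.
\]
For even $d$ put $\gamma=0$ and omit the third summand, here and below. We have $I\le\Sigma\le CI$ and
\[
V_s=\begin{pmatrix}\gamma I&v_s&0\\v_{1-s}^*&\gamma I&0\\0&0&-1\end{pmatrix},\qquad
v_s=\mu_s(r)T_0+\eps^2\mu_s(2r)N.
\]
Let $\hat\Sigma$ be $r\omega\oplus\omega$ normalized to trace one, and let
\[
\sigma_*=p_*\hat\Sigma\oplus q_*,\qquad p_*=\frac1{1+\gamma},\quad q_*=\frac\gamma{1+\gamma}.
\]
For an arbitrary state $\sigma$, with $\xi$ and $\Delta$ as in Lemma~\ref{lem:tangent}, write
\[
a=\tr\sigma A,\qquad b=\tr\sigma B,\qquad\delta=\sqrt{\Delta+a^2}.
\]
The matrix $\xi_*$ belonging to $\sigma_*$ commutes with all $V_s$, and $\tr\sigma_*A=0$. Hence $\delta=0$ at $\sigma_*$.

\emph{Step 3: states with small $\delta$.}
We claim that every state satisfies
\begin{equation}\label{eq:rigid}
\|\sigma_{12}\|_1\le\frac{C\delta}\eps,\qquad
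\|\sigma-\sigma_*\|_1\le\frac{C\delta}{\eps^2},\qquad
\delta^2\ge c\,\eps^{10}\Big(1-\frac{\rank\sigma}d\Big),
\end{equation}
where subscripts now refer to the blocks of Step 2.

Since~\eqref{eq:segment} fails, $\nu$ is not carried by $\{0,\frac12,1\}$. By symmetry it charges some fixed compact interval in $(0,\frac12)$. By~\eqref{eq:deficit}, this interval contains an $s$ with
\[
\|[\xi,V_s]\|_2=\|[\xi,V_{1-s}]\|_2\le C\delta.
\]
Uniformly on the interval,
\begin{equation}\label{eq:separation}
|\mu_s(r)-\mu_{1-s}(r)|\ge c\eps,\qquad
|\mu_s(r)\mu_{1-s}(2r)-\mu_{1-s}(r)\mu_s(2r)|\ge c.
\end{equation}

The $(1,1)$ block of $[\xi,V_s]$ is $\xi_{12}v_{1-s}^*-v_s\xi_{12}^*$. As $v_s=\mu_s(r)I+O(\eps^2)$, its Hilbert--Schmidt norm is at least $c\eps\|\xi_{12}\|_2$. Also, $V_s-V_{1-s}$ vanishes on the third summand, and its singular values on $\calH\oplus\calH$ are at least $c\eps$. The third column of $[\xi,V_s-V_{1-s}]$ therefore controls $\xi_{13}$ and $\xi_{23}$. Together,
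\begin{equation}\label{eq:off}
\|\xi_{ij}\|_2\le C\delta/\eps\qquad(i\ne j).
\end{equation}
Since $\sigma=\Sigma^{1/2}\xi^2\Sigma^{1/2}$ and $\|\xi\|_2\le1$, the first bound in~\eqref{eq:rigid} follows.

The $(1,2)$ block of $[\xi,V_s]$ is $\xi_{11}v_s-v_s\xi_{22}$. Using both $s$ and $1-s$, and the second bound in~\eqref{eq:separation}, we get
\[
\|\xi_{11}T_0-T_0\xi_{22}\|_2+\eps^2\|\xi_{11}N-N\xi_{22}\|_2\le C\delta.
\]
The first matrix plus its adjoint is $(\xi_{11}-\xi_{22})T_0+T_0(\xi_{11}-\xi_{22})$. As $T_0=I+O(\eps^2)$, it follows that $\|\xi_{11}-\xi_{22}\|_2\le C\delta$. Consequently $\|[\xi_{11},H]\|_2+\|[\xi_{11},N]\|_2\le C\delta/\eps^2$. By~\eqref{eq:gap} and~\eqref{eq:off},
\[
\|\xi-\xi'\|_2\le C\delta/\eps^2,\qquad\text{where }\xi'=\frac{\tr\xi_{11}}nI_{2n}\oplus\xi_{33}.
\]
The matrix $\Sigma^{1/2}\xi'^2\Sigma^{1/2}$ has the form $p\hat\Sigma\oplus q$ with $p,q\ge0$, and is within $C\delta/\eps^2$ of $\sigma$ in trace norm. Taking traces against $I$ and $A$ shows that $p+q-1$ and $\gamma p-q$ are $O(\delta/\eps^2)$. Hence $|p-p_*|+|q-q_*|\le C\delta/\eps^2$, which gives the second bound in~\eqref{eq:rigid}.

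Since $p_*\ge\frac12$, and $q_*\ge\eps^3/2$ when the third summand is present,
\[
\|\xi-\xi_*\|_2\le\|\xi-\xi'\|_2+|\sqrt p-\sqrt{p_*}|+|\sqrt q-\sqrt{q_*}|\le C\eps^{-7/2}\delta.
\]
All eigenvalues of $\xi_*^2$ are at least $c\eps^3/d$. Applying $\xi-\xi_*$ to an orthonormal basis of $\ker\xi$ gives $\|\xi-\xi_*\|_2^2\ge c\eps^3(d-\rank\sigma)/d$. This proves the third bound.

\emph{Step 4: a cross term.}
Put $G=B-I$, and let $G'$ be as in Lemma~\ref{lem:tangent}. Replace $\gamma$ by zero in $A$ for the moment. On $\calH\oplus\calH$, the matrices $Y_s$ and $Z_s$ then have zero diagonal blocks. Up to $O(\eps^2)$, their $(1,2)$ and $(2,1)$ blocks are $(1\mp s\eps)I$ for $Y_s$, and $(1\pm(1-s)\eps)I$ for $Z_s$. On the third summand both equal $-1$. So $G$ is block diagonal, $G_{33}=0$, and
\[
G=4\eps\int s(1-s)\,\nu(ds)\cdot\mathrm{diag}(-I,I,0)+O(\eps^2).
\]
The corresponding $G'$, which we call $G_0'$, has only $(1,2)$ and $(2,1)$ blocks. Since $\int s\,\nu(ds)=\frac12$,
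\[
G_0'=\tfrac12(AG+GA)+O(\eps^2)=O(\eps^2).
\]
Restoring $\gamma$ changes all these matrices by $O(\eps^3)$. Thus $G=O(\eps)$ and $G'=G_0'+O(\eps^3)$.

As $\tr\sigma_*G_0'=0$, the real number $\kappa=\tr\sigma_*G'/\tr\sigma_*B$ is $O(\eps^3)$. By~\eqref{eq:rigid},
\[
\tr\sigma(G'-\kappa B)=\tr\sigma G_0'+\tr(\sigma-\sigma_*)(G'-G_0'-\kappa B)=O(\eps\delta).
\]
Combining this with~\eqref{eq:linear}, we obtain for every state
\begin{equation}\label{eq:cross}
\langle G,A\rangle_\sigma=\kappa b+O(\eps\delta).
\end{equation}

\emph{Step 5: the measurement.}
Choose $u_\pm>0$ with $u_+u_-=16$ and $u_+-u_-=8\kappa$. Let $\Phi$ have the effects
\[
E_+=\frac{8B+u_-A}{u_+(u_++u_-)},\qquad E_-=\frac{8B-u_+A}{u_-(u_++u_-)},\qquad E_0=I-E_+-E_-.
\]
They are positive definite, because $E_\pm=\frac14I\pm\frac18A+O(\eps)$ and $\|A\|\le1+O(\eps^2)$. For a function $h$ of the outcome, write $\Phi^*h=\sum_yh(y)E_y$. Let $h_1$ take the values $u_+,-u_-,0$ at the outcomes $+,-,0$, and let $h_2=h_1^2/8$. Then
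\[
\Phi^*h_1=A,\qquad\Phi^*h_2=B,\qquad h_1^3=8\kappa h_1^2+16h_1.
\]
Under the output law $\Phi(\sigma)$ we therefore have
\[
\Var h_1=8b-a^2,\qquad\mathrm{Cov}(h_1,h_2)=8\kappa b+a(2-b),\qquad\Var h_2=1+O(\eps).
\]
At the input put $\Var_\sigma S=\langle S,S\rangle_\sigma-(\tr\sigma S)^2$, which is unchanged by adding a scalar to $S$. Then $\Var_\sigma A=b-\Delta-a^2$. Since $m(x,y)\le(x+y)/2$, we have $0\le\Var_\sigma B\le\tr\sigma G^2=O(\eps^2)$. By~\eqref{eq:cross}, the input covariance of $A$ and $B$ is
\[
\langle G,A\rangle_\sigma-a\tr\sigma G=\kappa b+O(\eps\delta).
\]

Up to a constant, every real $h$ equals $\alpha h_1+\beta h_2$ for some $\alpha,\beta$. Using $b=1+O(\eps)$ and $|a|\le\delta$, we get
\begin{align*}
\tfrac18\Var h-\Var_\sigma(\Phi^*h)
&=\alpha^2\big(\Delta+\tfrac78a^2\big)+\alpha\beta\big(\tfrac14a+O(\eps\delta)\big)+\beta^2\big(\tfrac18+O(\eps)\big)\\
&\ge\tfrac12\alpha^2\delta^2+\tfrac1{16}\beta^2\ \ge\ c\,\delta^2\Var h.
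\end{align*}
The last step uses $\delta\le C$ and $\Var h\le C(\alpha^2+\beta^2)$.

Given $X$ as in~\eqref{eq:eta}, take $h(y)=\tr XE_y/\tr\sigma E_y$. Then $\chi^2_{\Phi(\sigma)}(\Phi(X))=\Var h=\tr X\Phi^*h$. As $X$ is traceless, Cauchy--Schwarz gives $(\tr X\Phi^*h)^2\le\chi^2_\sigma(X)\Var_\sigma(\Phi^*h)$. Hence
\[
\chi^2_{\Phi(\sigma)}(\Phi(X))\le\big(\tfrac18-c\,\delta^2\big)\chi^2_\sigma(X).
\]
Since $\eps$ does not depend on $d$, the last bound in~\eqref{eq:rigid} gives the asserted upper bounds.

Finally, take $\sigma=\sigma_*$ and $X_{ij}=m(\lambda_i,\lambda_j)A_{ij}$ in its eigenbasis. Here $\tr X=a=0$ and $\chi^2_\sigma(X)=\tr XA=\langle A,A\rangle_\sigma=b$. The output value is at least $(\tr XA)^2/\Var h_1=b/8$. So $\eta_m(\Phi)=\frac18$.
\end{proof}

The logarithmic mean is not of the form~\eqref{eq:segment}: it vanishes at $y=0$, which would force $\theta=0$, and it is not the harmonic mean. Theorems~\ref{thm:positive} and~\ref{thm:negative}, together with~\eqref{eq:bkm}, therefore give an absolute constant $c>0$ such that
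\begin{equation}\label{eq:final}
c\,\frac{d-k}{d-1}\ \le\ \sup_\Phi\bigg(1-\frac{\etaKL^{(k)}(\Phi)}{\etaKL(\Phi)}\bigg)\ \le\ \frac{d-k}{d-1},\qquad 2\le k\le d.
\end{equation}
The supremum is over nonconstant channels with input dimension $d$. The same bounds hold for every mean outside~\eqref{eq:segment}, with $c$ depending on the mean. Our $c$ is small, and we do not determine its best value.

We close with two consequences. First, the binary reduction for quantum relative entropy fails already for a three-outcome measurement of a qutrit. Both sizes are minimal. This is clear for the dimension, and a two-outcome measurement factors through dephasing in an eigenbasis of its effects, so that~\cite{OP} applies to it.

Second, there is no approximate reduction with arbitrarily small error. Even states of rank $d/2$ can miss $\etaKL$ by an amount independent of $d$, while the output alphabet has only three letters. A different unbounded hierarchy, for the dimension of a quantum auxiliary in the comparison of two classical channels, was recently found by Stav~\cite{Stav}.

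\end{document}
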